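\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\cat}[1]{\boldsymbol{#1}}
\newcommand{\RelCat}{\mathbf{RelCat}}
\newcommand{\SCat}{\mathbf{SCat}}
\newcommand{\RelSCat}{\mathbf{RelSCat}}
\newcommand{\DK}{\mathbf{DK}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\Iso}{\mathbf{Iso}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Loc}{\mathrm{L}}
\newcommand{\LH}{\mathrm{L}^{\mathrm{H}}}
\newcommand{\Fstar}{\mathrm{F}_{*}}
\newcommand{\intro}{\par\goodbreak\medskip}

\begin{document}

\title[Simplicial localization functors]{A short proof of the
  characterization of simplicial localization functors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Barwick and Kan proved that the simplicial localization functors are
  exactly the homotopy inverses of the flattening functor of Dwyer and
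  Kan. We give a short proof, based on a single d\'ecalage, which
  assumes neither the delocalization theorem nor any universal property
  of simplicial localization.
\end{abstract}

\maketitle

\section{An overview}
\label{sec:Overview}

We first fix the terms in which the theorem is stated.

\subsection{Relative categories}
\label{sec:RelCat}

A \textbf{relative category} $(\cat C,\cat W)$ is a category $\cat C$
with a subcategory $\cat W$ of \textbf{weak equivalences} which contains
every object. Functors which preserve weak equivalences are
\textbf{relative functors}, and $\RelCat$ is the resulting category of
small relative categories. Two relative functors $f$ and $g$ are
\textbf{homotopy inverse} if each of $gf$ and $fg$ is joined to an
identity functor by a finite zigzag of natural weak equivalences.

\subsection{DK-equivalences}
\label{sec:DK}

Let $\SCat$ be the category of small simplicially enriched categories.
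We regard $\cat A\in\SCat$ as a simplicial diagram of categories
$\cat A_n$ whose structure functors $\theta^*$ are the identity on
objects. A map in $\SCat$ is a \textbf{DK-equivalence} if it is a weak
equivalence on all function complexes and induces an equivalence of the
categories of components. A map in $\RelCat$ is a DK-equivalence if the
hammock localization $\LH\colon\RelCat\to\SCat$, recalled in
\ref{sec:Hammock}, sends it to one. Both classes are denoted by $\DK$,
and both have the two out of three property.

The sign $\simeq$ will stand for a finite zigzag of natural
DK-equivalences.

\subsection{Simplicial localization functors}
\label{sec:SLF}

These are the functors $K\colon\RelCat\to\SCat$ with $K\simeq\LH$.

\subsection{The relativization functor}
\label{sec:Rel}

The \textbf{flattening} $b\cat A$ of $\cat A\in\SCat$ is its Grothendieck
construction. An object is a pair $(X,n)$ with $X$ an object of $\cat A$
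and $n\ge0$. A map $(X,m)\to(Y,n)$ is a pair $(a,q)$ with
$a\in\cat A_n(X,Y)$ and $q\colon[n]\to[m]$ order preserving. Maps compose
by the rule
\[
  (a',q')(a,q)=(a'\circ q'^*a,\;qq').
\]
If $\id\subset\cat A$ denotes the subobject of identity maps, the
\textbf{relativization functor} $\Rel\colon\SCat\to\RelCat$ is given by
$\Rel\cat A=(b\cat A,b\,\id)$.

\intro
The result to be proved is the following theorem of Barwick and Kan
\cite[1.6]{BK}.

\subsection{Theorem}
\label{thm:Main}
\emph{The functor $\Rel$ preserves DK-equivalences. Moreover the
homotopy inverses of
\[
  \Rel\colon(\SCat,\DK)\longrightarrow(\RelCat,\DK)
\]
are precisely those relative functors $(\RelCat,\DK)\to(\SCat,\DK)$ which
are simplicial localization functors.}

\subsection{Comments on the proof}
\label{sec:Comments}

The proof in \cite{BK} assumes half of the theorem, namely the
delocalization theorem $\LH\Rel\cat A\simeq\cat A$ of Dwyer and Kan
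\cite[2.5]{DK3}. For the other half it uses two results of \cite{DK1} on
neglectable subcategories, and a comparison of
$\LH(\cat C,\cat W)$ with $\LH(\LH(\cat C,\cat W),\cat W)$ which rests
either on a universal property \cite{TV} or on homotopy pushouts of
simplicial categories.

We assume none of these. Instead we show that flattening does not change
the localization of \emph{any} pair of simplicial categories
(\ref{prop:Flat}), by exhibiting a d\'ecalage which maps to both the pair
and its flattening. This gives the delocalization theorem at once. It
also shows that flattening turns any zigzag of DK-equivalences of pairs
into one in $\RelCat$, and for the other half it then suffices to flatten
the zigzag which defines the standard simplicial localization
(\ref{prop:Loc}).

Apart from the diagonal lemma for bisimplicial sets we quote just two
results (\ref{sec:Quoted}). They belong to the identification of the
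hammock localization with the standard one in \cite[\S2]{DK2}, which the
definitions of \cite{BK} already presuppose. They are stated in
\S\ref{sec:Prelim}, where we also prove two elementary lemmas on
hammocks. The theorem is proved in \S\ref{sec:Proof}.

\subsection{Earlier work}
\label{sec:Earlier}

Localizing pairs of simplicial categories goes back to \cite{DK1,DK2},
and it is also the setting of \cite{BK}. The last map in our zigzag
\ref{prop:Loc}, which enlarges the weak equivalences, is modeled on a step
of \cite[3.1]{BK}. Proposition \ref{prop:Flat} is an analogue of
Thomason's homotopy colimit theorem \cite{T}; an $\infty$-categorical
treatment of Grothendieck constructions of relative categories is in
\cite{A}. The d\'ecalage is Illusie's \cite{I}, and playing its two
projections against each other is the device of Quillen's proof of
Theorem~A \cite{Q}. Lemma \ref{lem:Htpy} is essentially
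\cite[3.3 and 3.5]{DK2}, and lemma \ref{lem:Iso} is a special case of
\cite[6.4]{DK1}; we prove both directly.

Stevenson \cite{S} proved Joyal's delocalization theorem for
quasi-categories. Arakawa, Carmona and Pratali \cite{ACP} obtain an
operadic version of the Barwick--Kan equivalence by $\infty$-categorical
methods, again starting from a delocalization theorem.

\section{Preliminaries}
\label{sec:Prelim}

This section collects what we need to know about hammocks.

\subsection{The hammock localization}
\label{sec:Hammock}

Let $(\cat C,\cat W)\in\RelCat$. A \textbf{hammock} of width $k$ from $X$
to $Y$ \cite[2.1]{DK2} is a commutative diagram made of $k+1$ zigzags
from $X$ to $Y$ of the same shape, the \emph{rows}, and of vertical maps
from each row to the next. The backward maps and the vertical maps lie in
$\cat W$, and the vertical maps at the two ends are identities. The $k+1$
horizontal maps in a given position form a \emph{column}. One
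\emph{reduces} a hammock by composing adjacent columns of the same
direction and deleting columns of identity maps, for as long as possible.

The simplicial category $\LH(\cat C,\cat W)$ has the objects of $\cat C$,
and its $k$-simplices from $X$ to $Y$ are the reduced hammocks of width
$k$. The simplicial operators omit or repeat rows and composition is
concatenation, in both cases followed by reduction. The hammocks without
backward columns form a copy of $\cat C$, and composing any one row
defines a natural functor
\[
  \pi\colon\LH(\cat C,\cat W)\longrightarrow\cat C[\cat W^{-1}].
\]

\subsection{Pairs of simplicial categories}
\label{sec:Pairs}

As in \cite{BK}, let $\RelSCat$ be the category of pairs
$(\cat A,\cat U)$ in which $\cat A\in\SCat$ and $\cat U\subset\cat A$ is a
simplicial subcategory containing every object. One defines
$\LH(\cat A,\cat U)\in\SCat$ by taking the diagonal,
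\[
  \LH(\cat A,\cat U)_k=\LH(\cat A_k,\cat U_k)_k ,
\]
and calls a map of pairs a DK-equivalence if $\LH$ sends it to one. On
the constant pairs, which form a copy of $\RelCat$, these are the earlier
definitions. Note that $\LH(\cat A,\id)=\cat A$.

Flattening gives a functor
\[
  b\colon\RelSCat\longrightarrow\RelCat,\qquad
  b(\cat A,\cat U)=(b\cat A,b\cat U),
\]
and $\Rel\cat A=b(\cat A,\id)$.

\subsection{The quoted results}
\label{sec:Quoted}

Let $\mathrm F\cat C$ be the free category on the non-identity maps of
$\cat C$, and let $\Fstar\cat C\to\cat C$ be the standard resolution, with
$\mathrm F_n\cat C=\mathrm F^{n+1}\cat C$. The \textbf{standard
simplicial localization} \cite[4.1]{DK1} is
$\Loc(\cat C,\cat W)=\Fstar\cat C[\Fstar\cat W^{-1}]$, formed
dimensionwise.

\begin{enumerate}
\item \textbf{The diagonal lemma} \cite[IV.1]{GJ}. \emph{A map of
  bisimplicial sets which is a weak equivalence for each fixed value of
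  the first index induces a weak equivalence of diagonals.}
\item \textbf{The homotopy lemma} \cite[2.4]{DK2}. \emph{Suppose that
  $(\cat A,\cat U)\to(\cat B,\cat V)\in\RelSCat$ is the identity on
  objects and that $\cat A\to\cat B$ and $\cat U\to\cat V$ are weak
  equivalences on all function complexes. Then it is a DK-equivalence.}
\item \textbf{The comparison of $\LH$ with $\Loc$} \cite[2.2]{DK2}.
  \emph{For $(\cat C,\cat W)\in\RelCat$ the natural maps
  \[
    \LH(\cat C,\cat W)\longleftarrow\LH(\Fstar\cat C,\Fstar\cat W)
    \xrightarrow{\ \pi\ }\Loc(\cat C,\cat W)
  \]
  are DK-equivalences.}
\end{enumerate}

\intro
The first of our two lemmas is about natural weak equivalences.

\subsection{Lemma}
\label{lem:Htpy}
\emph{If $f\in\RelCat$ has a homotopy inverse, then $\LH f$ is a weak
equivalence on all function complexes.}

\smallskip\emph{Proof.}
Let $t\colon u\to v$ be a natural weak equivalence between relative
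functors. Given a hammock of width $k$ from $X$ to $Y$ with rows $h_i$,
and an order preserving map $\epsilon\colon[k]\to[1]$, form the hammock
whose $i$-th row is
\begin{align*}
  &uX\xrightarrow{\ 1\ }uX\overset{uh_i}{\rightsquigarrow}uY
   \xrightarrow{\,t_Y\,}vY &&\text{if }\epsilon(i)=0,\\
  &uX\xrightarrow{\,t_X\,}vX\overset{vh_i}{\rightsquigarrow}vY
   \xrightarrow{\ 1\ }vY &&\text{if }\epsilon(i)=1.
\end{align*}
Its vertical maps are the images of the given ones, composed with $t$
where $\epsilon$ changes value. This is compatible with reduction and
with the simplicial operators, and so is a homotopy from
$(t_Y)_*\circ\LH u$ to $(t_X)^*\circ\LH v$. Composition with a weak
equivalence $w$ is a homotopy equivalence of function complexes, because
the backward arrow $w$ is inverse to $w$ in the category of components.
Hence $\LH u$ is a weak equivalence on all function complexes if and only
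if $\LH v$ is.

If now $g$ is a homotopy inverse of $f$, it follows that $\LH(gf)$ and
$\LH(fg)$ have this property. So in a string of three maps of function
complexes induced by $f$, $g$ and $f$, both twofold composites are weak
equivalences, and therefore all three maps are. \qed

\intro
The second says that nothing happens when one inverts isomorphisms.

\subsection{Lemma}
\label{lem:Iso}
\emph{If all maps of $\cat W$ are invertible in $\cat C$, then
$\pi\colon\LH(\cat C,\cat W)\to\cat C$ is a weak equivalence on all
function complexes.}

\smallskip\emph{Proof.}
Let $H_r\subset\LH(\cat C,\cat W)(X,Y)$ consist of the reduced hammocks
with at most $r$ backward columns. These simplicial subsets exhaust the
function complex and $\pi$ maps $H_0$ isomorphically onto $\cat C(X,Y)$.
It is thus enough to show that $H_{r-1}\to H_r$ is a weak equivalence for
$r\ge1$.

Let $\cat Z$ be the category whose objects are the zigzags
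\[
  X\xrightarrow{c_0}X_1\xleftarrow{c_1}X_2\xrightarrow{c_2}\cdots
  \xleftarrow{c_{2r-1}}X_{2r}\xrightarrow{c_{2r}}Y
\]
with backward maps in $\cat W$, and whose maps are the hammocks of width
$1$ of this shape, reduced or not. For $0<i<2r$ let
$\cat Z_i\subset\cat Z$ be the full subcategory on which $c_i$ is an
identity, and let $D\subset N\cat Z$ be the union of the nerves
$N\cat Z_i$. Reduction gives a map $N\cat Z\to H_r$ which sends $D$ into
$H_{r-1}$. It sends the simplices outside $D$ bijectively to those
outside $H_{r-1}$; the inverse adds a forward column of identities at
either end where needed. So $H_{r-1}\to H_r$ is a pushout of the
inclusion $D\to N\cat Z$.

Replacing the first two maps of a zigzag by
\[
  X\xrightarrow{c_1^{-1}c_0}X_2\xleftarrow{\ 1\ }X_2
\]
defines a retraction $\rho\colon\cat Z\to\cat Z_1$. The map
$c_1\colon X_2\to X_1$, together with identities elsewhere, is a natural
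transformation $\rho\to1_{\cat Z}$ which is the identity on $\cat Z_1$.
As $\rho$ preserves each of the full subcategories $\cat Z_i$, the
resulting homotopy on $N\cat Z$ preserves $D$. Hence $N\cat Z_1$ is a
deformation retract of both $D$ and $N\cat Z$. So $D\to N\cat Z$ is an
injective weak equivalence, and so is its pushout. \qed

\section{A proof of theorem \ref{thm:Main}}
\label{sec:Proof}

The theorem is a formal consequence (\ref{sec:End}) of two propositions.

\subsection{Proposition}
\label{prop:Flat}
\emph{For $(\cat A,\cat U)\in\RelSCat$ there are natural DK-equivalences
\[
  b(\cat A,\cat U)\xleftarrow{\ \alpha\ }(E\cat A,E\cat U)
  \xrightarrow{\ \beta\ }(\cat A,\cat U)
\]
in $\RelSCat$, of which $\alpha$ is the identity if
$(\cat A,\cat U)\in\RelCat$.}

\smallskip\emph{Proof.}
Write $[k]*[n]=[k+1+n]$ for the ordinal which consists of $[k]$ followed
by $[n]$. Let $(E\cat A)_k$ be the flattening of the simplicial category
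$[n]\mapsto\cat A_{[k]*[n]}$. It has the same objects as $b\cat A$, and
its maps $(X,m)\to(Y,n)$ are the pairs
\[
  (a,q),\qquad a\in\cat A_{[k]*[n]}(X,Y),\quad q\colon[n]\to[m].
\]
As $[k]$ varies these categories form a simplicial category $E\cat A$,
which contains $E\cat U$. Restricting $a$ to the two parts of $[k]*[n]$
gives the natural maps of pairs
\begin{align*}
  \alpha(X,n)&=(X,n), & \alpha(a,q)&=(a|_{[n]},q),\\
  \beta(X,n)&=X, & \beta(a,q)&=a|_{[k]}.
\end{align*}
For a constant pair $\alpha$ is plainly the identity.

\smallskip
(i) \emph{$\alpha$ is a DK-equivalence.}
On the function complexes of $E\cat A$ and of $E\cat U$, the map $\alpha$
is a disjoint union, indexed by $q$, of restriction maps
\[
  S_{[\bullet]*[n]}\longrightarrow S_n ,
\]
where $S$ is $\cat A(X,Y)$ or $\cat U(X,Y)$ and the target is discrete.
Such a map is a homotopy equivalence. Indeed, collapsing $[k]$ onto the
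first element of $[n]$ gives a section. For $\epsilon\colon[k]\to[1]$ let
$\gamma_\epsilon$ be the self-map of $[k]*[n]$ which collapses only
$\epsilon^{-1}(1)$ onto that element. Then
$(a,\epsilon)\mapsto\gamma_\epsilon^*a$ is a homotopy from the identity to
the restriction followed by the section. Now apply \ref{sec:Quoted}(ii).

\smallskip
(ii) \emph{$\beta$ is a DK-equivalence.}
As $\beta$ is surjective on objects, it suffices by \ref{lem:Htpy} and
\ref{sec:Quoted}(i) to find, for each $k$, a homotopy inverse of the
relative functor
\[
  \beta_k\colon\bigl((E\cat A)_k,(E\cat U)_k\bigr)\longrightarrow
  (\cat A_k,\cat U_k).
\]
Let
\[
  \sigma\colon[k]*[0]\to[k]\qquad\text{and}\qquad
  \sigma_n=\sigma*1\colon[k]*[0]*[n]\to[k]*[n]
\]
collapse $[0]$ onto the last element of $[k]$. Identifying $[0]*[n]$ with
$[n+1]$, define $s\colon\cat A_k\to(E\cat A)_k$ and
$T\colon(E\cat A)_k\to(E\cat A)_k$ by
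\begin{align*}
  sX&=(X,0), & sa&=(\sigma^*a,1),\\
  T(X,n)&=(X,n+1), & T(a,q)&=(\sigma_n^*a,\;1*q).
\end{align*}
Here $T$ is a functor because $\sigma_n$ is natural in $[n]$, and $s$ and
$T$ are relative because $\cat U$ is closed under the simplicial
operators. Clearly $\beta_ks=1$. The inclusions
$i_n\colon[0]\to[0]*[n]$ and $j_n\colon[n]\to[0]*[n]$ give weak
equivalences
\[
  (X,0)\xleftarrow{(1,i_n)}(X,n+1)\xrightarrow{(1,j_n)}(X,n),
\]
and for every map $(a,q)\colon(X,m)\to(Y,n)$ one has
\begin{align*}
  (1,i_n)\circ T(a,q)&=\bigl(\sigma^*(a|_{[k]}),\,i_m\bigr)
     =s\beta_k(a,q)\circ(1,i_m),\\
  (1,j_n)\circ T(a,q)&=(a,\,j_mq)=(a,q)\circ(1,j_m).
\end{align*}
They therefore form natural weak equivalences
$s\beta_k\leftarrow T\to1$, and $s$ is a homotopy inverse of $\beta_k$.
\qed

\subsection{Proposition}
\label{prop:Loc}
\emph{For $(\cat C,\cat W)\in\RelCat$ one has
$(\cat C,\cat W)\simeq(\Loc(\cat C,\cat W),\id)$ in $\RelSCat$.}

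\smallskip\emph{Proof.}
Put $\cat B=\Loc(\cat C,\cat W)$ and let $\Iso\subset\cat B$ consist in
each dimension $n$ of the isomorphisms of $\cat B_n$. There is a natural
zigzag
\[
  (\cat C,\cat W)\longleftarrow(\Fstar\cat C,\Fstar\cat W)
  \xrightarrow{\ x\ }(\cat B,\Iso)\xleftarrow{\ y\ }(\cat B,\id),
\]
whose first map is a DK-equivalence by \ref{sec:Quoted}(iii). By
\ref{lem:Iso} and \ref{sec:Quoted}(i), so is
$\pi\colon\LH(\cat B,\Iso)\to\cat B$. Since $\pi\circ\LH x$ is the second
map of \ref{sec:Quoted}(iii) and $\pi\circ\LH y$ is the identity, $x$ and
$y$ are DK-equivalences too. \qed

\intro
It remains to put the two together.

\subsection{Completion of the proof}
\label{sec:End}

By \ref{prop:Flat} and the two out of three property, $b$ preserves
DK-equivalences, and hence so does $\Rel$. Applying $\LH$ to
\ref{prop:Flat} gives, in $\SCat$,
\[
  \LH\Rel\cat A=\LH b(\cat A,\id)\simeq\LH(\cat A,\id)=\cat A .
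\]
Applying $b$ to \ref{prop:Loc} and $\Rel$ to \ref{sec:Quoted}(iii) gives,
in $\RelCat$,
\[
  (\cat C,\cat W)\xleftarrow{\ \beta\ }b(\cat C,\cat W)
  \simeq\Rel\Loc(\cat C,\cat W)\simeq\Rel\LH(\cat C,\cat W),
\]
where $\beta$ is the DK-equivalence of \ref{prop:Flat}. Thus $\LH$ is a
homotopy inverse of $\Rel$.

Finally let $K\colon(\RelCat,\DK)\to(\SCat,\DK)$ be a relative functor.
If $K\simeq\LH$, then $K\Rel\simeq\LH\Rel\simeq1$ and
$\Rel K\simeq\Rel\LH\simeq1$, so that $K$ is a homotopy inverse of
$\Rel$. Conversely, if $K$ is a homotopy inverse of $\Rel$, then
$K\simeq\LH\Rel K\simeq\LH$, so that $K$ is a simplicial localization
functor. \qed

\end{document}
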